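\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\HC}{\mathcal C}
\newcommand{\HM}{\mathcal M}
\newcommand{\HS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Bd}{\mathbb B_d}
\newcommand{\cB}{\overline{\mathbb B}_d}
\newcommand{\dB}{\partial\mathbb B_d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Cst}{\C_{\mathrm{stable}}[z]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Invariant subspaces generated by stable polynomials]{Invariant subspaces generated by stable polynomials in the Drury-Arveson space and other weighted Besov spaces}
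\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[f]$ be the multiplier invariant subspace generated by $f$, and let $\HC_n(\HH)$ consist of the nonzero multipliers of $\HH$ with $[f^n]=[f^{n+1}]$. We prove that the polynomials without zeros in the unit ball of $\C^d$ satisfy
$$\Cst\subseteq \HC_n(H^2_d)\quad\text{if and only if}\quad n\ge\lfloor d/4\rfloor .$$
This answers a question of Aleman, Perfekt, Richter, Sundberg and Sunkes, who proved the inclusion for $n=\lfloor (d-1)/2\rfloor$.

More generally, let $f$ be analytic near the closed ball and zero-free in the open ball. For every radially weighted Besov space $\HH$ we find all $n$ with $f\in\HC_n(\HH)$. In the Drury-Arveson space, and in all Dirichlet-type spaces, we describe $[f]$ completely: it consists of the functions whose boundary Taylor expansions along the zero set of $f$ are divisible by $f$ up to an explicit order.
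\end{abstract}
\maketitle

\section{Introduction}

In one variable the invariant subspace generated by a polynomial without zeros in the disc is well understood. In the Hardy space it is the whole space by Beurling's theorem, and Brown and Shields \cite{BS} showed that the same is true in the Dirichlet space. In the spaces $\{g:g^{(N)}\in H^2\}$ it is defined by the vanishing of finitely many derivatives at the boundary zeros. This is a special case of Korenblum's theorem \cite{Kor}.

In the ball the boundary zeros can form a singular set of any dimension up to $d-1$, and most work has concerned cyclicity in the Dirichlet-type spaces. Kosi\'nski and Vavitsas \cite{KV} found the cyclic polynomials for $d=2$. Vavitsas and Zarvalis \cite{VZ} stratified the boundary zero set and proved a necessary condition for all $d$. Torkinejad Ziarati \cite{TZ} and Vavitsas, Wu and Zarvalis \cite{VWZ} obtained sufficient conditions from smooth peak functions. Recently Sampat \cite{Sam} completed the classification of cyclic polynomials. In particular, a stable polynomial is cyclic in the Drury-Arveson space $H^2_d$ exactly when its boundary zero set has dimension at most two.

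For noncyclic polynomials, Aleman, Perfekt, Richter, Sundberg and Sunkes \cite{APRSS} studied the chain $[p]\supseteq[p^2]\supseteq\cdots$. They proved that in $H^2_d$ it is constant from the exponent $\lfloor(d-1)/2\rfloor$ on, and that no exponent below $\lfloor d/4\rfloor$ works for all stable $p$. They asked for the optimal exponent \cite[Question 7.1]{APRSS}. Their bounds agree for $d=1,2,4$, and Sampat's theorem settles $d=3$. To our knowledge the question was open for all $d\ge5$.

We show that the answer is $\lfloor d/4\rfloor$, and we compute the exponent for each individual polynomial in each radially weighted Besov space. Both results come from a description of the subspace $[p]$ itself, which is analogous to Hedberg's spectral synthesis theorem for Sobolev spaces \cite{Hed}.

The main tool is a family of analytic cutoff functions that are flat on an arbitrary compact subset of the boundary zero set and obey scale invariant estimates. Smooth peak functions for compact subsets of complex tangential manifolds are due to Chaumat and Chollet \cite{CC}. Our construction needs no regularity of the set. It starts from the boundedness of $p(z)/p(rz)$, which goes back to \cite{NGN} and is also the basis of the argument in \cite{APRSS}. We combine it with two classical devices of spectral synthesis, localization by an ideal and averaging over scales.

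Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:main} states the results, and Section~\ref{sec:ex} gives examples. The cutoff functions are built in Section~\ref{sec:loc}, and the theorems are proved in Section~\ref{sec:besov}. In Section~\ref{sec:questions} we answer a second question from \cite{APRSS} and say what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\sigma$ be normalized surface measure on $\dB$, let $\|\cdot\|_2$ be the norm of $L^2(\sigma)$, and let $R=\sum z_j\partial/\partial z_j$. We write $g=\sum g_j$ for the homogeneous expansion of $g$. Let $\mu$ be a finite positive measure on $[0,1]$ that charges every interval $(r,1]$, and put $d\omega=d\mu\,d\sigma$ and $\mu_j=\int r^{2j}d\mu$. For $N\in\N_0$ we give the radially weighted Besov space $\HH=B^N_\omega$ the norm
$$\|g\|^2=\|(1+R)^Ng\|^2_{L^2(\omega)}=\sum_{j\ge0}(j+1)^{2N}\mu_j\|g_j\|_2^2\approx\sum_{j\ge0}c_j\|g_j\|^2_{H^2_d},$$
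where $c_j=(j+1)^{2N+1-d}\mu_j$. Every Dirichlet-type space $D_\alpha$, $\alpha\in\R$, is of this form with $c_j\approx(j+1)^\alpha$, and $D_0=H^2_d$; see \cite[Section 2]{APRSS}.

Let $A^\infty$ be the algebra of analytic functions in $\Bd$ that are smooth on $\cB$. A function in $A^\infty$ is \emph{flat} on a set if it vanishes there with all its derivatives. The formula
\begin{equation}\label{leib}
(1+R)^N(ug)=\sum_{a=0}^N\binom Na (R^au)\,(1+R)^{N-a}g
\end{equation}
shows that $A^\infty$ embeds continuously in the multiplier algebra. For a multiplier $f$ the space $[f]$ is the closure of $f\HH$, and also of $f\C[z]$. If $f\neq0$, then $f\in\HC_n(\HH)$ means that $f^n\in[f^{n+1}]$.

Put $\rho(z,\zeta)=|1-\la z,\zeta\ra|$ and $\delta_K(z)=\min_{\zeta\in K}\rho(z,\zeta)$. Recall that $\rho^{1/2}$ satisfies the triangle inequality on $\cB$, and that a ball $\{\xi\in\dB:\rho(\xi,\zeta)\le t\}$, $\zeta\in\dB$, $t\le1$, has measure $\approx t^d$ \cite[Section 5.1]{Rud}.

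For $\zeta\in\dB$ choose an orthonormal basis $\zeta,e_2,\dots,e_d$ and use the coordinates $x=(x_1,x')$, where $x_1=1-\la z,\zeta\ra$ and $x_j=\la z,e_j\ra$ for $j\ge2$. The \emph{weight} of $x^\gamma$ is $\wt\gamma=\gamma_1+\frac12(\gamma_2+\dots+\gamma_d)$. For $\nu\in\frac12\N_0$ let
$$T^\nu_\zeta g=\sum_{\wt\gamma<\nu}\frac{x^\gamma}{\gamma!}\lim_{r\to1^-}(\partial_x^\gamma g)(r\zeta),$$
provided that the limits exist. This polynomial does not depend on the basis, and $T^0_\zeta g=0$. We say that \emph{$f$ divides $g$ to order $\nu$ at $\zeta$} if $T^\nu_\zeta g$ exists and equals $T^\nu_\zeta(fh)$ for some polynomial $h$.

Let $\HS$ be the set of functions that are analytic in a neighborhood of $\cB$ and have no zeros in $\Bd$. The stable polynomials $\Cst$ are the polynomials in $\HS$. For $f\in\HS$ let $E$ be the zero set of $f$ in $\dB$, and let $E_k$, $k\ge1$, be the set of points of $E$ at which $f$ has multiplicity exactly $k$. Only finitely many $E_k$ are nonempty. The facts in the next lemma are essentially known; compare \cite[Theorem 1]{VZ}.

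\begin{lemma}\label{geom}
Let $f\in\HS$ and $E\ne\emptyset$.

(a) At $\zeta\in E_k$ the Taylor series of $f$ has no term of weight less than $k$, and its part of lowest degree is $cx_1^k$ with $c\neq0$.

(b) Each $E_k$ is a finite union of connected real analytic manifolds, which we call strata. Every smooth submanifold of $E$ is complex tangential and has dimension at most $d-1$.

(c) There is $L$ such that $|f(z)|\gtrsim\operatorname{dist}(z,E)^L$ on $\cB$.
\end{lemma}

\begin{proof}
(a) Let $P$ be the sum of the terms of least weight $\nu$. Then $t^{-\nu}f(tx_1,t^{1/2}x')\to P$ as $t\to0^+$. On a compact subset of $\{2\operatorname{Re}x_1>|x'|^2\}$ the points $(tx_1,t^{1/2}x')$ represent points of $\Bd$ when $t$ is small. Hurwitz's theorem gives $P(1,0)\ne0$, so $P$ contains $x_1^\nu$. Every other monomial of weight at least $\nu$ has degree greater than $\nu$. Hence $\nu=k$.

(b) The set $E_k$ is bounded and semianalytic, so it is such a union \cite[Section 2]{BM}. By (a), the velocity at $\zeta$ of a smooth curve in $E$ is orthogonal to $\zeta$ in $\C^d$. Complex tangential manifolds have dimension at most $d-1$ \cite[Section 10.5]{Rud}.

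(c) This is the \L ojasiewicz inequality in the form derived in the proof of \cite[Lemma 5.11]{APRSS}.
\end{proof}

A \emph{patch} of dimension $m$ is a set $F=\phi([-1,1]^m)$, where $\phi$ is a smooth embedding of a neighborhood of the cube into $E$. Let $\tau$ be the image on $F$ of Lebesgue measure, or the unit mass if $m=0$. By (b) the function $t\mapsto1-\la\phi(t),\phi(s)\ra$ and its gradient vanish at $t=s$. Since also $2\rho(z,\zeta)\ge|z-\zeta|^2$ on $\cB$, we get $\rho(\phi(t),\phi(s))\approx|t-s|^2$. Thus
\begin{equation}\label{regular}
\tau\{\zeta\in F:\rho(\zeta,\xi)\le t\}\approx t^{m/2},\qquad \xi\in F,\ 0<t\le1,
\end{equation}
and the upper bound holds for all $\xi\in\dB$ and $t>0$.

\section{Statements of the main results}\label{sec:main}

Throughout, $\HH=B^N_\omega$ is arbitrary unless it is specified, and $n\in\N_0$.

\begin{theorem}\label{thmA}
We have $\Cst\subseteq\HC_n(\HH)$ if and only if
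$$\sum_{j\ge1}\frac{j^{2n-(d-1)/2}}{c_j}=\infty,$$
and in this case $\HS\subseteq\HC_n(\HH)$. For $\HH=D_\alpha$ the condition is $4n\ge d+2\alpha-3$. For $\HH=H^2_d$ it is $n\ge\lfloor d/4\rfloor$.
\end{theorem}

Since $\mu_j$ is bounded, the condition holds for every $\omega$ when $n\ge N-\frac{d+1}4$. If $\mu$ has a bounded density, then $\mu_j\lesssim1/j$, and $n\ge N-\frac{d+3}4$ suffices. The corresponding exponents in \cite[Theorem 3.5]{APRSS} are $N$ and $N-1$.

For an individual function the answer depends on the dimensions $m_k=\dim_\R E_k$.

\begin{theorem}\label{thmB}
A function $f\in\HS$ belongs to $\HC_n(\HH)$ if and only if
$$\sum_{j\ge1}\frac{j^{2nk-m_k/2}}{c_j}=\infty\quad\text{for every $k$ with }E_k\ne\emptyset.$$
In particular, $f\in\HC_n(D_\alpha)$ if and only if $m_k\le4nk+2-2\alpha$ for all such $k$.
\end{theorem}

For $n=0$, $\HH=D_\alpha$ and polynomial $f$, this is Sampat's theorem for the ball \cite[Corollary 1.2]{Sam}. We do not use his result.

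For $m\in\N_0$ let $\nu(m)$ be the least $\nu\in\frac12\N_0$ with
\begin{equation}\label{nu}
\sum_{j\ge1}j^{2\nu-m/2}/c_j=\infty .
\end{equation}
For $D_\alpha$ this is the least $\nu\in\frac12\N_0$ with $\nu\ge(m+2\alpha-2)/4$.

\begin{theorem}\label{thmC}
Let $f\in\HS$ and $g\in D_\alpha$. The following are equivalent.
\begin{enumerate}
\item $g\in[f]$.
\item On every smooth submanifold $M$ of $E$, $f$ divides $g$ to order $\nu(\dim M)$ at almost every point of $M$.
\item The condition in (2) holds for the finitely many strata $M$.
\end{enumerate}
The same equivalence holds in every space $B^N_\omega$ for $g\in A^\infty$.
\end{theorem}

Here ``almost every'' refers to the volume measure of $M$, which is counting measure if $\dim M=0$. We will see that $T^{\nu(\dim M)}_\zeta g$ exists almost everywhere on $M$ for every $g\in\HH$.

\section{Some examples}\label{sec:ex}

\begin{example}\label{ex1}
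The stable polynomial $p=1-z_1^2-\dots-z_d^2$ has $E=E_1=\R^d\cap\dB$, a sphere of dimension $d-1$. In $H^2_d$ the chain $[1]\supseteq[p]\supseteq[p^2]\supseteq\cdots$ therefore has exactly $\lfloor d/4\rfloor$ strict inclusions. The power $p^k$ belongs to $\HC_n(H^2_d)$ if and only if $4nk\ge d-3$. For $d=8$ this gives $p\notin\HC_1(H^2_8)$ and $p^2\in\HC_1(H^2_8)$. So the zero set alone does not decide membership in $\HC_1$.
\end{example}

\begin{example}
In $H^2_d$ we have $\nu(m)=0$ for $m\le2$, $\nu(3)=\nu(4)=\frac12$, and $\nu(5)=\nu(6)=1$. If $f\in\HS$ and $\dim E\le4$, which is automatic for $d\le5$, then $[f]$ consists of the functions whose radial limits vanish almost everywhere on the strata of dimensions $3$ and $4$. On strata of dimensions $5$ and $6$ the first order complex tangential derivatives must vanish as well.
\end{example}

\section{Localization at the boundary}\label{sec:loc}

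From now on we fix $f\in\HS$ with $E\neq\emptyset$. (If $E=\emptyset$, then $1/f\in A^\infty$ and there is nothing to prove.) The letter $J$ denotes a positive integer. Implied constants may depend on $f$, $\HH$, a given patch, orders of derivatives and decay exponents. They never depend on $J$, on the points involved, or on the compact set $K$ below.

\subsection{Kernel estimates}
Let $\Omega_J=\{|z|\le1+1/J\}$ and $\Lambda_J=1+J\rho$. Moving $z\in\Omega_J$ radially into $\cB$ changes $\rho(z,\xi)$ by at most $1/J$. Hence, for $z\in\Omega_J$ and $\zeta,\xi\in\dB$, each of $\Lambda_J(z,\zeta)$, $\Lambda_J(z,\xi)$, $\Lambda_J(\zeta,\xi)$ is at most a constant times the sum, and so the product, of the other two. Also
\begin{equation}\label{integral}
J^d\int_{\dB}\Lambda_J(z,\xi)^{-d-1}d\sigma(\xi)\lesssim1,\qquad z\in\Omega_J.
\end{equation}

Fix $\eta\in C_c^\infty((\frac14,4))$ with $\eta=1$ on $[\frac12,3]$. For $\phi\in L^2(\sigma)$ put
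\begin{gather*}
\Phi_J(\lambda)=\sum_j\eta(j/J)\binom{j+d-1}{d-1}\lambda^j,\qquad
P_J\phi(z)=\int\Phi_J(\la z,\xi\ra)\phi(\xi)\,d\sigma(\xi),\\
\HM_J\phi(\zeta)=J^d\int\Lambda_J(\zeta,\xi)^{-d-1}|\phi(\xi)|\,d\sigma(\xi).
\end{gather*}
The polynomial $P_J\phi$ has only terms with degrees in $(J/4,4J)$, and $P_J$ fixes the polynomials whose terms have degrees in $[J/2,3J]$. For all $a,A\in\N_0$,
\begin{equation}\label{kernel}
|\Phi_J^{(a)}(\lambda)|\lesssim J^{d+a}(1+J|1-\lambda|)^{-A},\qquad|\lambda|\le1+1/J.
\end{equation}
Indeed, multiplication by $(1-\lambda)^A$ replaces the coefficients of $\Phi_J^{(a)}$ by their $A$-th differences. These are $O(J^{d+a-1-A})$, and only $O(J)$ of them are nonzero.

In the coordinates at $\zeta$ put $t(x)=|x_1|+|x'|^2$. Then $|x^\gamma|\le t(x)^{\wt\gamma}$, and
\begin{equation}\label{tx}
Jt(x)\le3\Lambda_J(z,\zeta),\qquad z\in\Omega_J.
\end{equation}

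\begin{lemma}\label{taylor}
Let $p=P_J\phi$, $\zeta\in\dB$ and $\nu\in\frac12\N_0$.

(a) $|\partial_x^\gamma p(r\zeta)|\lesssim J^{\wt\gamma}\HM_J\phi(\zeta)$ for $0\le r\le1$.

(b) There is $A=A(\nu,d)$ such that on $\Omega_J$
$$|p-T^\nu_\zeta p|\lesssim(Jt(x))^\nu(1+Jt(x))^A\HM_J\phi(\zeta).$$

(c) On a patch of dimension $m$, $\|\HM_J\phi\|_{L^2(\tau)}\lesssim J^{d/2-m/4}\|\phi\|_2$.
\end{lemma}

\begin{proof}
For $j\ge2$ we have $|\partial_{x_j}\la z,\xi\ra|^2=|\la e_j,\xi\ra|^2\le2\Lambda_J(\zeta,\xi)/J$. Thus \eqref{kernel}, with $A'=d+1+|\gamma|$, gives
$$|\partial_x^\gamma p(z)|\lesssim J^{d+\wt\gamma}\int\Lambda_J(z,\xi)^{-A'}\Lambda_J(\zeta,\xi)^{|\gamma|}|\phi(\xi)|\,d\sigma(\xi).$$
Since $\rho(\zeta,\xi)\le2\rho(r\zeta,\xi)$, this proves (a). For general $z\in\Omega_J$ it gives the same bound with the extra factor $\Lambda_J(z,\zeta)^{A'}$.

The path $s\mapsto(s^2x_1,sx')$, $0\le s\le1$, stays in $\Omega_J$, because
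$$|1-s^2x_1|^2+s^2|x'|^2\le1+s^2(|z|^2-1).$$
The Taylor polynomial of $s\mapsto p(s^2x_1,sx')$ of degree less than $2\nu$ takes the value $T^\nu_\zeta p$ at $s=1$. The derivative of order $2\nu$ is a combination, with bounded coefficients, of the terms $x^\gamma(\partial_x^\gamma p)(s^2x_1,sx')$ with $|\gamma|\le2\nu\le2\wt\gamma$. Taylor's formula gives (b).

By \eqref{integral} and the Cauchy-Schwarz inequality, $(\HM_J\phi)^2\lesssim\HM_J(|\phi|^2)$. By \eqref{regular}, $\int\Lambda_J(\zeta,\xi)^{-d-1}d\tau(\zeta)\lesssim J^{-m/2}$. Fubini's theorem gives (c).
\end{proof}

\subsection{Cutoff functions}

\begin{lemma}\label{uJ}
There are uniformly bounded polynomials $u_J$ on $\cB$ such that $P_Ju_J=u_J$ and $u_J\to1$ uniformly on $E$.
\end{lemma}

\begin{proof}
For $z\in\cB$ the slices $\lambda\mapsto f(\lambda z)$ are uniformly bounded on a fixed disc of radius greater than $1$, and they equal $f(0)\ne0$ at the origin. By Jensen's formula they have at most $L$ zeros in a slightly smaller disc, with $L$ independent of $z$. Divide out these zeros and apply Harnack's inequality. We obtain $|f(\lambda z)|\approx\prod_i|1-a_i\lambda|$ for $|\lambda|\le1$, with at most $L$ factors and $|a_i|\le1$. Consequently, for $|\lambda|<1$,
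\begin{equation}\label{ratio}
|f(\lambda z)|\gtrsim(1-|\lambda|)^L,\qquad\Big|\frac{f(z)}{f(\lambda z)}\Big|\lesssim\Big(1+\frac{|1-\lambda|}{1-|\lambda|}\Big)^L .
\end{equation}

Take $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[0,1]$, and let $\psi$ be the Schwartz function with $\int\psi(s)e^{isy}ds=e^y\chi(y)$. Put
$$Q_J(z)=\sum_j\chi(j/J)(1/f)_j(z)=\int_\R\frac{\psi(s)\,ds}{f(e^{(-1+is)/J}z)}.$$
By \eqref{ratio}, $|Q_J|\lesssim J^L$ and $|fQ_J|\lesssim\int|\psi(s)|(1+|s|)^Lds$ on $\cB$. Let $u_J=1-Q_J\sum_{j\le J}f_j$. Its terms have degrees in $(J,3J]$. The Taylor series of $f$ converges geometrically on $\cB$, so $u_J-(1-fQ_J)\to0$ uniformly there.
\end{proof}

\begin{prop}\label{cutoff}
There are $\kappa,J_0\ge1$ with the following property. Let $K\subseteq E$ be compact and nonempty, let $J\ge J_0$, and put
$$U=\{\xi\in\dB:\delta_K(\xi)\le\kappa/J\},\qquad W_J=P_J(u_J1_U).$$
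Then there is $q\in A^\infty$ such that $v_{K,J}=1-qW_J$ is flat on $K$ and has no other zeros in $\cB$. For all $\beta$ and $A$ we have, on $\cB$,
\begin{equation}\label{Wq}
|\partial^\beta q|\lesssim J^{|\beta|},\qquad|\partial^\beta W_J|\lesssim J^{|\beta|}(1+J\delta_K)^{-A}.
\end{equation}
\end{prop}

\begin{proof}
For $\zeta\in K$, Lemma~\ref{uJ} and \eqref{kernel} give
$$|W_J(\zeta)-u_J(\zeta)|\lesssim J^d\int_{\rho(\zeta,\xi)>\kappa/J}\Lambda_J(\zeta,\xi)^{-d-2}d\sigma(\xi)\lesssim1/\kappa .$$
Fix $\kappa$ and $J_0$ so large that $|1-W_J|\le1/10$ on $K$ for $J\ge J_0$, and that $f$ is analytic near $\Omega_{J_0}$. By Lemma~\ref{taylor}(b) with $\nu=\frac12$, there is $c>0$ such that
\begin{equation}\label{near}
|1-W_J(z)|\le1/5\quad\text{if } z\in\cB \text{ and } J\delta_K(z)\le c.
\end{equation}
For $\xi\in U$ we have $1+J\delta_K(z)\lesssim\Lambda_J(z,\xi)$. So the estimate for $W_J$ in \eqref{Wq} follows from \eqref{kernel} and \eqref{integral}.

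On $\cB\setminus K$ define
$$H_1=\sum_{l\ge0}(l+1)W_{2^lJ},\qquad H=W_JH_1,\qquad v=e^{-H},\qquad q=H_1\frac{1-e^{-H}}{H}.$$
The series converges locally uniformly there with all derivatives, and $v=1-qW_J$. Where $J\delta_K>c$, the estimate for the $W_{2^lJ}$ gives $|\partial^\beta H_1|\lesssim J^{|\beta|}$. Since $(1-e^{-s})/s$ is entire, $q$ satisfies \eqref{Wq} at these points.

Now suppose that $0<J\delta_K(z)\le c$. Let $n\ge1$ be the number of $l\ge0$ with $2^lJ\delta_K(z)\le c$. For $l<n$, \eqref{near} gives $\operatorname{Re}(W_JW_{2^lJ})(z)\ge1/2$. For $l\ge n$ we have $|\partial^\beta W_{2^lJ}(z)|\lesssim(2^nJ)^{|\beta|}2^{n-l}$. Summing,
$$\operatorname{Re}H(z)\ge n^2/4-Cn,\qquad|\partial^\beta H(z)|\lesssim n^2(2^nJ)^{|\beta|}.$$
Therefore $|\partial^\beta v(z)|\lesssim J^{|\beta|}e^{-n^2/4+C_\beta n}$. This is $O(J^{|\beta|})$, and it tends to $0$ as $z$ approaches $K$. Hence $v$ extends to a function in $A^\infty$ that is flat on $K$. In this region $|W_J|\ge4/5$, so $q=(1-v)/W_J$ also extends smoothly and satisfies \eqref{Wq}.
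\end{proof}

We set $v_{\emptyset,J}=1$.

\subsection{Closed ideals that contain $f$}

\begin{lemma}\label{ideal}
Let $I$ be a closed ideal of $A^\infty$ with $f\in I$, and let $K\subseteq E$ be its common zero set in $\cB$. Then $I$ contains every $\varphi\in A^\infty$ that is flat on $K$. If $K=\emptyset$, then $I=A^\infty$.
\end{lemma}

\begin{proof}
An ideal of $A^\infty$ without common zeros in $\cB$ contains $1$. To see this, choose finitely many elements $\varphi_i$ without common zeros, solve $\sum h_i\varphi_i=1$ in the ball algebra, and approximate the $h_i$ by polynomials. The resulting element of the ideal has no zeros in $\cB$, so it is invertible.

Let $K\ne\emptyset$, and put $K_J=E\cap\{\delta_K\le1/J\}$ and $K_J'=E\cap\{\delta_K\ge1/J\}$. Flatness gives $|\partial^\beta\varphi|\lesssim\delta_K^A$ for all $\beta$ and $A$. Also $1+J\delta_K\lesssim1+J\delta_{K_J}$. By \eqref{Wq},
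$$|\partial^\beta(\varphi-\varphi v_{K_J,J})|\lesssim J^{|\beta|}\delta_K^A(1+J\delta_K)^{-A}\le J^{|\beta|-A}.$$
So it suffices to show that $\psi=\varphi v_{K_J,J}$ lies in $I$.

The function $v'=v_{K_J',J_0}$ has no zeros on $K$. By the first paragraph, $1=\varphi_1+hv'$ with $\varphi_1\in I$ and $h\in A^\infty$. The product $\psi v'$ is flat on $E$, so $\psi v'/f\in A^\infty$ by Lemma~\ref{geom}(c). Hence $\psi=\psi\varphi_1+h\psi v'\in I$.
\end{proof}

\section{Radially weighted Besov spaces}\label{sec:besov}

\subsection{Taylor expansions along a patch}
Fix a patch $F$ of dimension $m$, and put
$$\nu=\nu(m),\qquad b=\nu+\frac d2-\frac m4,\qquad s_l=2^{lN}\mu_{2^l}^{1/2}.$$
The terms of \eqref{nu} are comparable to $j^{2b-2N-1}/\mu_j$, and $\mu_j$ is nonincreasing. Grouping the terms dyadically, we find
\begin{equation}\label{dyadic}
\sum_l\frac{4^{lb}}{s_l^2}=\infty,\qquad\text{and}\qquad\sum_l\frac{4^{l(b-1/2)}}{s_l^2}<\infty\ \text{ if }\nu>0.
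\end{equation}
For $g\in\HH$ let $\Delta_0g=g(0)$ and $\Delta_ig=\sum_{2^{i-1}\le j<2^i}g_j$ for $i\ge1$. Then $\sum s_i^2\|\Delta_ig\|_2^2\lesssim\|g\|^2$. Put $a_i=\HM_{2^i}\Delta_ig$. Lemma~\ref{taylor} applies with $p=\phi=\Delta_ig$ and $J=2^i$; for $i=0$ its conclusions are trivial.

\begin{lemma}\label{trace}
Let $\nu>0$ and $\Gamma=\sum_i2^{i(\nu-1/2)}a_i$. Then $\|\Gamma\|_{L^2(\tau)}\lesssim\|g\|$. At every $\zeta$ with $\Gamma(\zeta)<\infty$ the polynomial $T^\nu_\zeta g$ exists and equals $\sum_iT^\nu_\zeta\Delta_ig$, and its coefficients are $O(\Gamma(\zeta))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{taylor}(c), \eqref{dyadic} and the Cauchy-Schwarz inequality,
$$\|\Gamma\|_{L^2(\tau)}\lesssim\sum_i2^{i(b-1/2)}\|\Delta_ig\|_2\lesssim\|g\|.$$
If $\Gamma(\zeta)<\infty$ and $\wt\gamma<\nu$, then $\sum_i(\partial_x^\gamma\Delta_ig)(r\zeta)$ converges uniformly for $0\le r\le1$, by Lemma~\ref{taylor}(a).
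\end{proof}

\subsection{Approximation along a patch}

\begin{prop}\label{approx}
Suppose that $F\subseteq E_k$, and that $f$ divides $g\in\HH$ to order $\nu$ at $\tau$-almost every point. Assume that $\HH=D_\alpha$ or that $g\in A^\infty$. Then $g$ is in the closure of the linear space
$$\mathcal N=f\HH+\{vg:v\in A^\infty\text{ is flat on }F\}.$$
\end{prop}

\begin{proof}
Let $J=2^l\ge J_0$ with $l\ge2$, and put $G=\sum_{i\le l}\Delta_ig$. Define
\begin{align*}
\Gamma_l&=\sum_{i\le l}2^{(i-l)\nu}a_i+\sum_{i>l}2^{(i-l)(\nu-1/2)}a_i,\\
r_l&=\sum_{i\le l}2^{(i-l)b}\|\Delta_ig\|_2+\sum_{i>l}2^{(i-l)(b-1/2)}\|\Delta_ig\|_2,
\end{align*}
where the sums over $i>l$ are omitted if $\nu=0$. Lemma~\ref{taylor}(c) gives
\begin{equation}\label{Gr}
J^{m/4-d/2}\|\Gamma_l\|_{L^2(\tau)}\lesssim r_l.
\end{equation}

\emph{Step 1: division near one point.} We claim that there is $A$ such that, for almost every $\zeta\in F$, some polynomial $h_\zeta$ satisfies
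\begin{equation}\label{local}
|G(z)-f(z)h_\zeta(z)|\lesssim\Gamma_l(\zeta)\Lambda_J(z,\zeta)^A,\qquad z\in\Omega_J.
\end{equation}
Write $T=T^\nu_\zeta$. Lemma~\ref{taylor}(b), applied to each $\Delta_ig$ with $i\le l$, and \eqref{tx} show that $G-TG$ obeys this bound. If $\nu=0$, we take $h_\zeta=0$ and are done.

Let $\nu>0$, and let $\zeta$ be a point with $\Gamma(\zeta)<\infty$ and $Tg=T(fh_\zeta)$. By Lemma~\ref{geom}(a) we may assume that $h_\zeta$ has only terms of weight less than $\nu-k$. On the space of such polynomials the map $h\mapsto T(fh)$ is injective, because the least weight in $f$ is exactly $k$. Its matrix depends continuously on the basis $\zeta,e_2,\dots,e_d$, and the bases with $\zeta\in F$ form a compact set. So the map is uniformly bounded below, and the coefficients of $h_\zeta$ are $O(\Gamma(\zeta))$. Taylor's formula and \eqref{tx} now give
$$|fh_\zeta-T(fh_\zeta)|\lesssim\Gamma(\zeta)t(x)^\nu\lesssim J^{-\nu}\Gamma(\zeta)\Lambda_J(z,\zeta)^\nu\le\Gamma_l(\zeta)\Lambda_J(z,\zeta)^\nu .$$
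By Lemmas~\ref{trace} and \ref{taylor}(a),
$$|T(g-G)|\lesssim\sum_{i>l}a_i(\zeta)\sum_{\wt\gamma\le\nu-1/2}(2^it(x))^{\wt\gamma}\lesssim\Gamma_l(\zeta)\Lambda_J(z,\zeta)^\nu.$$
The claim follows from the identity
$$G-fh_\zeta=(G-TG)-T(g-G)-(fh_\zeta-T(fh_\zeta)).$$

\emph{Step 2: gluing.} Choose a maximal set $\{\xi_n\}\subseteq F$ with $\rho(\xi_n,\xi_{n'})>4/J$ for $n\ne n'$. The balls $\{\rho(\cdot,\xi_n)\le1/J\}$ are disjoint. In the $n$-th ball choose $\zeta_n\in F$ at which \eqref{local} holds and $\Gamma_l^2$ does not exceed its $\tau$-average over the ball. Then \eqref{regular} and \eqref{integral} give
\begin{equation}\label{sums}
\sum_n\Gamma_l(\zeta_n)^2\lesssim J^{m/2}\|\Gamma_l\|^2_{L^2(\tau)},\qquad\sum_n\Lambda_J(z,\zeta_n)^{-d-1}\lesssim1\quad(z\in\Omega_J).
\end{equation}

Let $U$, $W_J$, $q$ and $v=v_{F,J}$ be given by Proposition~\ref{cutoff} with $K=F$. Split $U$ into disjoint Borel sets $U_n$ with $\rho(\cdot,\zeta_n)\lesssim1/J$ on $U_n$, and put $V_n=P_J(u_J1_{U_n})$. Then $W_J=\sum V_n$. By \eqref{kernel}, $|V_n(z)|\lesssim\Lambda_J(z,\zeta_n)^{-A-d-1}$ on $\Omega_J$. Define
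$$Y=\sum_nV_n\,(G-fh_{\zeta_n}),\qquad X_l=qY.$$
By \eqref{local}, \eqref{sums} and the Cauchy-Schwarz inequality,
$$|Y(z)|^2\lesssim\sum_n\Gamma_l(\zeta_n)^2\Lambda_J(z,\zeta_n)^{-d-1},\qquad z\in\Omega_J.$$
Integrate over the sphere of radius $1+1/J$ and use \eqref{integral}, \eqref{sums} and \eqref{Gr}. The result is $\sum_j(1+1/J)^{2j}\|Y_j\|_2^2\lesssim r_l^2$. Hence $\|(1+R)^aY\|_2\lesssim J^ar_l$ for every $a$. By \eqref{leib} and \eqref{Wq},
\begin{equation}\label{X}
\|(1+R)^aX_l\|_2\lesssim J^ar_l,\qquad a\in\N_0.
\end{equation}
Like the $V_n$, the function $X_l$ has no terms of degree less than $J/4$.

Since $X_l-(1-v)G\in fA^\infty$, we have
\begin{equation}\label{cong}
g-X_l-(1-v)(g-G)\in\mathcal N.
\end{equation}
Moreover, $\|R^a(1-v)\|_\infty\lesssim J^a$, and $g-G$ has only terms of degree at least $J$. So \eqref{leib} gives $\|(1-v)(g-G)\|\lesssim\|g-G\|$, which tends to $0$ as $l\to\infty$. It remains to show that, for every $l_0$, the convex hull of $\{X_l:l\ge l_0\}$ contains elements of arbitrarily small norm.

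\emph{Step 3: averaging over scales.} Let $l\le l'$. Only degrees $j\ge2^{l'-2}$ contribute to the inner product of $X_l$ and $X_{l'}$ in $\HH$. For these we have $\mu_j\le(\mu_{2^{l-2}}\mu_{2^{l'-2}})^{1/2}$ and $1\le2^{2-l'}(j+1)$. Apply \eqref{X} with $a=N+1$ to $X_l$ and with $a=N$ to $X_{l'}$. This gives
$$|\la X_l,X_{l'}\ra|\lesssim2^{l-l'}(s_{l-2}r_l)(s_{l'-2}r_{l'}).$$
Therefore $\|\sum\pi_lX_l\|^2\lesssim\sum\pi_l^2(s_{l-2}r_l)^2$ for finitely supported $\pi_l\ge0$.

We next find $y_l>0$ with $s_{l-2}r_l\le C_g\,y_l$ and $\sum y_l^{-2}=\infty$. If $g\in A^\infty$, then $r_l\le2^{-lb}\sum_i2^{ib}\|\Delta_ig\|_2$, and the sum is finite. By \eqref{dyadic} we may take $y_l=2^{-lb}s_{l-2}$.

If $\HH=D_\alpha$, then $s_l\approx2^{l(\alpha+d-1)/2}$. The number
$$\vartheta=b-\frac{\alpha+d-1}2=\nu-\frac{m+2\alpha-2}4$$
is nonnegative, and $\vartheta<1/2$ if $\nu>0$. The numbers $\varepsilon_i=s_i\|\Delta_ig\|_2$ are square summable, so
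$$s_{l-2}r_l\lesssim\sum_{i\le l}2^{(i-l)\vartheta}\varepsilon_i+\sum_{i>l}2^{(i-l)(\vartheta-1/2)}\varepsilon_i\lesssim\sqrt l\,\|g\|,$$
again with the second sum omitted if $\nu=0$. Here we take $y_l=\sqrt l$.

Finally, put $\Sigma=\sum_{l=l_0}^{l_1}y_l^{-2}$ and $\pi_l=y_l^{-2}/\Sigma$ for $l_0\le l\le l_1$. Then $\sum\pi_l=1$ and $\|\sum\pi_lX_l\|^2\lesssim C_g^2/\Sigma$, which tends to $0$ as $l_1\to\infty$.
\end{proof}

\subsection{The proof of Theorem~\ref{thmC}}
Suppose that (1) holds. Choose polynomials $h_n$ with $\sum\|g-fh_n\|<\infty$. On a patch of dimension $m$ with $\nu=\nu(m)>0$, Lemma~\ref{trace} shows that $T^\nu_\zeta(fh_n)\to T^\nu_\zeta g$ for almost every $\zeta$. The space $T^\nu_\zeta(f\C[z])$ is finite dimensional, so it contains the limit. Every submanifold of $E$ is a countable union of patches of the same dimension. Thus (2) holds, and (2) clearly implies (3).

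Suppose that (3) holds. The set
$$I=\{\varphi\in A^\infty:\varphi g\in[f]\}$$
is a closed ideal that contains $f$. By Lemma~\ref{ideal} it suffices to show that its zero set $K$ is empty. Assume that it is not. The set $E$ is a countable union of patches, each contained in a stratum of the same dimension. By Baire's theorem there are such a patch $F$ and an open set $O$ with $\emptyset\ne K\cap O\subseteq F$. Let $\varphi=v_{K\setminus O,J_0}$.

If $v\in A^\infty$ is flat on $F$, then $\varphi v$ is flat on $K$, so $\varphi vg\in[f]$ by Lemma~\ref{ideal}. Hence $\varphi\mathcal N\subseteq[f]$. Proposition~\ref{approx} gives $\varphi g\in[f]$, that is, $\varphi\in I$. But $\varphi$ has no zeros on $K\cap O$, which is a contradiction.\qed

\subsection{The proofs of Theorems~\ref{thmA} and \ref{thmB}}
Apply Theorem~\ref{thmC} to $f^{n+1}\in\HS$ and $g=f^n\in A^\infty$. Let $\zeta\in E_k$. By Lemma~\ref{geom}(a) the least weight in the Taylor series of $f^n$ is $nk$, while multiples of $f^{n+1}$ have only terms of larger weight. So $f^{n+1}$ divides $f^n$ to order $\nu$ at $\zeta$ if and only if $\nu\le nk$. Since $\nu(m)$ is nondecreasing in $m$, we conclude that $f\in\HC_n(\HH)$ if and only if $\nu(m_k)\le nk$ whenever $E_k\ne\emptyset$. By \eqref{nu} this is Theorem~\ref{thmB}.

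We always have $k\ge1$ and $m_k\le d-1$, and the polynomial $1-z_1^2-\dots-z_d^2$ has $m_1=d-1$. This proves the criterion in Theorem~\ref{thmA}. For $c_j\approx(j+1)^\alpha$ the series diverges exactly when $4n\ge d+2\alpha-3$. For $\alpha=0$ the least such integer is $\lceil(d-3)/4\rceil=\lfloor d/4\rfloor$.\qed

\section{Further questions}\label{sec:questions}

Theorem~\ref{thmC} covers general weights only for smooth $g$. The restriction enters in Step~3, where the sum over $i>l$ in $r_l$ has to be controlled.

\begin{ques}
Does Theorem~\ref{thmC} hold for all $g\in B^N_\omega$ and all $\omega$?
\end{ques}

It is also natural to look beyond $\HS$. Question 7.3 of \cite{APRSS} asks whether a multiplier of $H^2_d$ with outer slices $\lambda\mapsto\varphi(\lambda\zeta)$ must lie in some $\HC_n(H^2_d)$. The answer is no, because the hypothesis is not M\"obius invariant.

\begin{prop}
If $d\ge2$, then there is a multiplier of $H^2_d$ that has only outer slices and belongs to no $\HC_n(H^2_d)$, $n\in\N_0$.
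\end{prop}

\begin{proof}
Let $\theta$ be a nonconstant singular inner function whose measure has no atoms. Then $(1-|w|)\log|\theta(w)|\to0$ as $|w|\to1$. By \cite[Section 6.3]{APRSS}, $\theta(z_1)$ is a multiplier of $H^2_d$, and it lies in no $\HC_n(H^2_d)$, since one of its slices is not outer. Composition with an automorphism of the ball is a bounded invertible operator on $H^2_d$ (see \cite{Har}), so it preserves the multipliers and the classes $\HC_n$. The function $\psi(z)=\sqrt3z_1/(2-z_2)$ is the first coordinate of an automorphism. Hence $\theta\circ\psi$ is a multiplier that lies in no $\HC_n(H^2_d)$.

A slice $s$ of $\psi$ is either zero or a linear fractional self-map of the disc with $s(0)=0$ and $|s'(0)|<1$. So $|s|=1$ at no more than one point of the circle. The function $\theta\circ s$ has no zeros in the disc, and it continues analytically and without zeros across the rest of the circle. Its singular measure is therefore at most a single atom. Since $|s(\lambda)|\le|\lambda|$, we have $(1-|\lambda|)\log|\theta(s(\lambda))|\to0$ as $|\lambda|\to1$, which excludes an atom. Thus $\theta\circ s$ is outer.
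\end{proof}

We have not settled \cite[Question 7.2]{APRSS}, which asks whether the classes $\HC_n(H^2_d)$ are eventually equal. Theorem~\ref{thmA} suggests a precise form of it.

\begin{ques}
Is $\HC_n(H^2_d)=\HC_{n_d}(H^2_d)$ for all $n\ge n_d$, where $n_d$ is $d/4+O(1)$?
\end{ques}

\end{document}
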